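\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\varepsilon}

\title{\bf Bistable reaction-diffusion equations in variable negative curvature: fronts, convergence and spreading speeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine the large-time behavior of bistable invasions on Cartan-Hadamard manifolds of pinched negative curvature, when the curvature is small at the scale of the reaction. No symmetry is assumed, and the pinching ratio is arbitrary. Each point at infinity emits exactly one front, up to translation in time. Invading solutions with compactly supported data converge to these fronts exponentially fast, in all directions. On the universal cover of a closed manifold, this gives a formula for the spreading speed in almost every direction. For closed surfaces and thin fronts, a speed exists in every direction if and only if the curvature is constant.
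\end{abstract}

\tableofcontents

\section{Introduction and main results}\label{s1}

Let $X$ be a complete, simply connected Riemannian manifold of dimension $N\ge2$, with sectional curvatures in $[-b^2,-a^2]$, where $0<a\le b\le1$. We study the equation
\begin{equation}\label{eq}
\partial_tu=\Delta u+f(u),\qquad t>0,\ x\in X,
\end{equation}
where $\Delta$ is the Laplace-Beltrami operator. The function $f\in C^2([0,1])$ is bistable and unbalanced: its only zeros are $0<\theta<1$, and
$$f'(0)<0,\qquad f'(\theta)>0,\qquad f'(1)<0,\qquad \int_0^1f>0.$$
Solutions take values in $[0,1]$. By \cite{AW,FM}, there is a unique number $c_0$ for which
$$\Phi''-c_0\Phi'+f(\Phi)=0,\qquad \Phi(-\infty)=0,\quad\Phi(+\infty)=1,\quad \Phi'>0$$
has a solution, and $c_0>0$. We fix such a $\Phi$.

A solution of \eqref{eq} is {\em invading} if it tends to $1$ locally uniformly as $t\to+\infty$. The basic problem is to find the position and the profile of its transition from $0$ to $1$. In constant curvature, Matano, Punzo and Tesei \cite{MPT} found the spreading speed, as well as explicit fronts whose level sets are horospheres. In variable curvature, the mean curvature of a horosphere changes from point to point and the equation no longer reduces to one space variable. Criteria for propagation and extinction were given in \cite{P}. As far as we know, the existence of fronts, the convergence to them and the existence of spreading speeds have remained open.

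We answer these three questions under a single hypothesis on the size of the curvature. Fronts and convergence are the subject of Section~\ref{s11}, and speeds that of Section~\ref{s12}. Section~\ref{s2} discusses the hypothesis, states some auxiliary results, and reviews earlier work. The theorems are proved in Section~\ref{s3} and the auxiliary results in Section~\ref{s4}.

We write $d$ for the distance, $B(x,r)$ for the balls, $\partial X$ for the sphere at infinity, and $[x,y]$, $[x,\xi)$ for geodesic segments and rays. The unit tangent bundle $SX$ carries the Sasaki metric. For $v\in SX$, $\gamma_v$ is the geodesic with $\gamma_v'(0)=v$, and $G^sv:=\gamma_v'(s)$ is the geodesic flow.

\subsection{Fronts, and convergence for compactly supported data}\label{s11}

\begin{hypothesis}\label{hyp}
We have $b\le b_0$, where $b_0=b_0(N,f)>0$ is the constant of Proposition~$\ref{steep}$.
\end{hypothesis}

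This does not restrict the ratio $b/a$. It covers the equation $\partial_tu=\e^2\Delta u+f(u)$ on any Cartan-Hadamard manifold of pinched negative curvature, for all small $\e>0$.

The following notion is a variant of the transition fronts of \cite{BH}, in which the transition is required to have bounded duration.

\begin{definition}\label{front}
An entire solution $U:\R\times X\to(0,1)$ is a {\em front emanating from} $\xi\in\partial X$ if there is a function $T:X\to\R$ such that
\begin{enumerate}
\item[(a)] $U(t,x)\to0$ as $t-T(x)\to-\infty$ and $U(t,x)\to1$ as $t-T(x)\to+\infty$, uniformly in $x$;
\item[(b)] every sequence $(x_n)$ with $T(x_n)\to-\infty$ converges to $\xi$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{th1}
Assume Hypothesis~$\ref{hyp}$.
\begin{enumerate}
\item[(i)] For each $\xi\in\partial X$ there is a front emanating from $\xi$. It is unique up to translation in time, and its time derivative is positive.
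\item[(ii)] For $v\in SX$, let $U_v$ be the front emanating from $\gamma_v(-\infty)$ with $U_v(0,\gamma_v(0))=1/2$. Let $u$ be an invading solution with compactly supported initial datum, and let $o\in X$. There are $\alpha,\lambda,C>0$ and a H\"older continuous function $\sigma:S_oX\to\R$ such that
\begin{equation}\label{conv}
\big|u(t,x)-U_v(t+\sigma(v),x)\big|\le C\,e^{\alpha\,d(x,\gamma_v([0,\infty)))-\lambda t}
\end{equation}
for all $v\in S_oX$, $t\ge0$ and $x\in X$.
\end{enumerate}
\end{theorem}

Every point lies on a ray from $o$. Hence, on every unit ball of $X$, the function $u(t,\cdot)$ is within $Ce^{-\lambda t}$ of a front.

\subsection{Arrival times and spreading speeds}\label{s12}

Let $T_u(x):=\inf\{t>0:u(t,x)\ge1/2\}$, and define $F:SX\to\R$ by
$$U_v(F(v),\gamma_v(1))=\tfrac12 .$$
Thus $F(v)$ is the time that the front $U_v$ needs to go from $\gamma_v(0)$ to $\gamma_v(1)$.

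\begin{theorem}\label{th2}
Under Hypothesis~$\ref{hyp}$, the function $F$ is bounded, H\"older continuous and invariant under isometries. With $u$, $o$ and $\sigma$ as in Theorem~$\ref{th1}$, there is $\lambda'>0$ such that, uniformly in $v\in S_oX$,
\begin{equation}\label{arr}
T_u(\gamma_v(n))=\sum_{j=0}^{n-1}F(G^jv)-\sigma(v)+O(e^{-\lambda'n}),\qquad
T_u(\gamma_v(r))=\int_0^rF(G^sv)\,ds+O(1)
\end{equation}
for integers $n\ge1$ and real numbers $r\ge0$.
\end{theorem}

The {\em spreading speed} in the direction $v$ is the limit of $r/T_u(\gamma_v(r))$ as $r\to+\infty$, if it exists. By \eqref{arr}, it does not depend on $u$. The analogue of a periodic medium is the universal cover of a closed manifold $M$. In that case $F$ is a function on $SM$.

\begin{theorem}\label{th3}
Assume Hypothesis~$\ref{hyp}$, and that $X$ covers a closed manifold $M$. Let $1/c^*$ be the mean value of $F$ for the Liouville measure on $SM$, and let $o\in X$. The spreading speed exists and equals $c^*$ for almost every $v\in S_oX$. Moreover, exactly one of the following holds:
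\begin{enumerate}
\item[(A)] $T_u(x)=d(o,x)/c^*+O(1)$ in $X$, for every $u$ as in Theorem~$\ref{th1}$;
\item[(B)] the spreading speed fails to exist for all $v$ in a dense $G_\delta$ subset of $S_oX$.
\end{enumerate}
\end{theorem}

The last result shows that (B) does occur. Let $(M,g)$ be closed and negatively curved, and let $X_\e$ be its universal cover with the metric $\e^{-2}g$. For $v\in SM$, let $H(v)$ be the trace of the second fundamental form, in the metric $g$, of the horosphere through $\gamma_v(0)$ centered at $\gamma_v(-\infty)$. Let $\chi(\Gamma)$ be the mean value of $H$ along a closed geodesic $\Gamma$. This is the sum of the positive Lyapunov exponents of $\Gamma$.

\begin{theorem}\label{th4}
In $X_\e$, the spreading speed along any ray asymptotic to a lift of $\Gamma$ is
$$c_0-\e\chi(\Gamma)+o(\e)\qquad\text{as }\e\to0,$$
uniformly in $\Gamma$. If the Liouville measure of $(M,g)$ is not the measure of maximal entropy, then {\rm(B)} holds for all small $\e$. In particular, if $M$ is a surface and $\e$ is small, the spreading speed exists in every direction if and only if $g$ has constant curvature.
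\end{theorem}

\paragraph{Notation and standard estimates.}
We fix $\eta\in(0,1/8)$ and $\mu>0$, and extend $f$ to a $C^2$ function on $\R$ with bounded first and second derivatives, so that $f'\le-2\mu$ outside $[3\eta,1-3\eta]$. We set $\Lambda:=\sup|f'|$ and $K:=(N-1)b^2$. The positive constants $c,C$ may change from line to line. They depend only on $N,f,a$ and on the parameters named in the statement being proved.

Let $P_t$ be the heat semigroup. The function $\sqrt{1+d(x,\cdot)^2}$ has gradient of norm at most $1$ and Laplacian at most $C$. Therefore
\begin{equation}\label{heat}
P_t\big(e^{kd(x,\cdot)}\big)(y)\le e^{k}\,e^{(k^2+Ck)t}\,e^{kd(x,y)}\qquad(k\ge0).
\end{equation}
For fixed $t>0$, the heat kernel is bounded below by a positive constant at bounded distances \cite{CY}. Balls have at least their Euclidean volume. By parabolic estimates in harmonic coordinates \cite{JK}, every solution has $|\nabla u|+|\partial_tu|+|\partial_t^2u|\le C$ for $t\ge1$, and $\nabla u$ is uniformly H\"older continuous there. None of these bounds depends on $a$.

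\section{The hypothesis, auxiliary results and earlier work}\label{s2}

\subsection{The curvature bound and the reference solutions}\label{s21}

Some bound on the curvature is necessary. In constant curvature $-b^2$ the speed is $c_0-(N-1)b$, and compactly supported data do not invade if this number is negative \cite{MPT}. Our constant $b_0$ comes from a compactness argument, and we do not claim the results in the whole range $(N-1)b<c_0$. Hypothesis~\ref{hyp} is used only to obtain the properties \eqref{Wb} and \eqref{delta} of the following family of solutions.

\paragraph{Reference solutions.}
Let $r_0:=8N/c_0$. For a non-empty closed set $S\subset X$, put $r_S:=\sqrt{r_0^2+d(\cdot,S)^2}$. Let $W_S$ be the solution with initial datum $\Phi(R-r_S)$, where $R$ is fixed below. We set $W_S(t,\cdot):=W_S(0,\cdot)$ for $t<0$, and we write $W_p$ for $W_{\{p\}}$.

\begin{proposition}\label{steep}
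There are $R,\lambda_0>0$ and $b_0,\delta\in(0,1)$, depending only on $N$ and $f$, such that $\Phi(R-r_0)\ge1-\eta$ and, if $b\le b_0$, then for every $S$ and $t\ge0$,
\begin{equation}\label{Wb}
\Phi\big(R-r_S+c_0t/2\big)\le W_S(t,\cdot)\le Ce^{Ct-\lambda_0d(\cdot,S)}.
\end{equation}
Moreover $\partial_tW_S>0$ for $t>0$, and
\begin{equation}\label{delta}
\partial_tW_S(t,x)\ge\delta\qquad\text{whenever $t>0$ and }\eta\le W_S(t,x)\le1-\eta .
\end{equation}
\end{proposition}

Hypothesis~\ref{hyp} is in force from now on. For $A\ge1$, we say that a solution $u$ is {\em $A$-trapped by} $W_S$ if
$$W_S(t-A,\cdot)-Ae^{-\mu t}\le u(t,\cdot)\le W_S(t+A,\cdot)+\eta e^{-\mu t}\qquad\text{for all }t\ge0 .$$
We denote by $E(t,s)$ the evolution operator of the linearized equation $\partial_tw=\Delta w+f'(W_S)w$. On nonnegative functions it lies between $e^{-\Lambda(t-s)}P_{t-s}$ and $e^{\Lambda(t-s)}P_{t-s}$. The same holds for the linear equation satisfied by the difference of any two solutions.

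\begin{lemma}\label{fm}
Let $K_0:=(\Lambda+\mu)/(\mu\delta)$.
\begin{enumerate}
\item[(i)] If $u(0,\cdot)\le W_S(A_0,\cdot)+\eta$ and $u(A_0,\cdot)\ge W_S(K_0,\cdot)-\eta$ for some $A_0>0$, then $u$ is $A$-trapped by $W_S$, with $A$ depending only on $A_0,N,f$.
\item[(ii)] If $S$ and $S'$ are at Hausdorff distance at most $1$, then $W_{S'}$ is $A_*$-trapped by $W_S$, with $A_*=A_*(N,f)$.
\item[(iii)] $E(t,s)1\le K_0\,\partial_tW_S(t,\cdot)+e^{-\mu(t-s)}$ for $t\ge s\ge1$.
\end{enumerate}
\end{lemma}

\paragraph{Arrival times.}
Let $T_S:=T_{W_S}$ and $T_p:=T_{\{p\}}$. By \eqref{delta}, for $t>0$,
\begin{equation}\label{inv}
|W_S(t,x)-\tfrac12|\le\tfrac14\quad\Longrightarrow\quad|t-T_S(x)|\le\delta^{-1}|W_S(t,x)-\tfrac12| .
\end{equation}
In the next two lemmas, $(u,T)$ is either $(W_S,T_S)$, or a front with its function $T$. In both cases there is $C_0$ such that
\begin{equation}\label{C0}
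u(t,x)\le\eta\ \text{ if }t\le T(x)-C_0,\qquad u(t,x)\ge1-\eta\ \text{ if }t\ge T(x)+C_0 .
\end{equation}
For $W_S$ this holds for $t\ge0$ with $C_0=1/\delta$. The constants below may depend on $C_0$, but not on $S$.

\begin{lemma}\label{times}
\begin{enumerate}
\item[(i)] $|T(x)-T(y)|\le C(1+d(x,y))$.
\item[(ii)] There is $\Lambda_0\ge1$ such that, for $h\ge1$ and $x\in X$, some $y\in B(x,\Lambda_0h)$ satisfies $T(y)\le T(x)-h$. For $W_S$ we assume here that $T(x)\ge h+C_0$.
\item[(iii)] We have $c\,d(x,S)-C\le T_S(x)\le C\,d(x,S)$. For $t\ge1$,
$$W_S\le Ce^{c(t-T_S)},\qquad 1-W_S\le Ce^{c(T_S-t)},\qquad\partial_tW_S\le Ce^{-c|t-T_S|}.$$
\end{enumerate}
\end{lemma}

A set $S$ is {\em star-shaped about} $p$ if $[p,x]\subset S$ for all $x\in S$. Negative curvature enters through the next lemma: a path along which $T$ decreases at a definite rate has to follow the geodesic to the source.

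\begin{lemma}\label{chain}
\begin{enumerate}
\item[(i)] Let $S$ be star-shaped about $p$, and let $\Lambda_1\ge\Lambda_0$. There is $M_0$, depending on $\Lambda_1$, with the following property. If $h\ge1$ and $x_0,\dots,x_n$ satisfy
$$d(x_i,x_{i+1})\le\Lambda_1h,\qquad T_S(x_{i+1})\le T_S(x_i)-h/2,$$
then every $x_i$ is within $M_0h$ of $[x_0,p]$. Moreover,
\begin{equation}\label{mono}
T_S(y)\le\max\big(T_S(x)-c\,d(x,y),0\big)+C\qquad\text{for }x\in X,\ y\in[x,p].
\end{equation}
\item[(ii)] For a front emanating from $\xi$, we have $T(y)\le T(x)-c\,d(x,y)+C$ for all $x\in X$ and $y\in[x,\xi)$.
\end{enumerate}
\end{lemma}

\subsection{Relation to earlier results}\label{s22}

\paragraph{Euclidean media.}
In $\R^N$ the speed is $c_0$ \cite{AW}. Invading solutions approach the planar profile after a logarithmic delay and a shift that depends on the direction \cite{U,RR}. In periodic media that admit pulsating fronts with positive speeds, there is a spreading speed in every direction, given by the Freidlin-G\"artner formula \cite{FG,R}. Formula \eqref{arr} plays the same role here. Theorem~\ref{th4} shows that the existence of a speed in every direction does not carry over to periodic media of negative curvature.

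\paragraph{Negatively curved spaces.}
In constant curvature, our uniqueness statement identifies the $U_v$ with the horospheric waves of \cite{MPT}. Recent convergence and spreading results in hyperbolic space concern reactions of KPP type \cite{GGQ,Hu}. In variable curvature, besides \cite{P}, we mention \cite{OJ}, on the rigidity of stationary solutions that depend only on a Busemann function. Our fronts are not required to have that form.

If $M$ is locally symmetric, the isometries of $X$ act transitively on $SX$, so that $F$ is constant and (A) holds. For $N\ge3$, the preprint \cite{OA} establishes Katok's conjecture that the Liouville measure has maximal entropy only in that case. Granting this, the last assertion of Theorem~\ref{th4} holds in every dimension, with local symmetry in place of constant curvature. We do not use \cite{OA} elsewhere.

\paragraph{Methods.}
Lemma~\ref{fm} is the construction of Fife and McLeod \cite{FM}. Barriers obtained by slowly modulating a front are used, for instance, in \cite{BS,GHR}, and first-order correctors in \cite{MS}. Bounds on the width of multidimensional solutions were introduced in \cite{Z}. The inequality $\partial_tu\ge c|\nabla u|$, on which our proof of \eqref{delta} rests, appears for Euclidean fronts in \cite{W}.

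On the line, exponential convergence follows by squeezing a solution between two translates of a front \cite{C,MNRR}. Here the interface has exponentially large area, so a gain at one place does not suffice. We show that, in the linearized equation, the value at a point is mostly inherited from points closer to the source along the geodesic (Lemma~\ref{drift}). The distance to a ray is then a Lyapunov function, and it can be combined with a local gain as in the proof of Harris' theorem in \cite{HM}. The resulting Proposition~\ref{forget} is a nonlinear parabolic counterpart of the Harnack inequality at infinity of Anderson and Schoen \cite{AS} and Ancona \cite{An}.

\section{Proofs of the main results}\label{s3}

\subsection{Proof of Theorems \ref{th1}, \ref{th2} and \ref{th3}}

These theorems follow from two propositions, which are proved in Sections~\ref{s32} and~\ref{s33}. The first says that a bounded time lag becomes constant along each ray.

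\begin{proposition}\label{lag}
Let $A\ge1$. There are $\alpha\in(0,\lambda_0]$ and $\lambda,C>0$ with the following property. Let $S$ be closed and star-shaped about $p$, let $\gamma$ be a ray from $p$ with $d(\gamma(s),S)\to\infty$, and let $\rho$ be the distance to $\gamma$. Suppose that $u$ is $A$-trapped by $W_S$ and that
$$|u(0,\cdot)-W_S(0,\cdot)|\le m\,e^{\alpha\rho}$$
for some $m\in(0,1]$, which is always true for $m=1$. Then there is $\tau$ with $|\tau|\le Cm$ such that
$$|u(t,x)-W_S(t+\tau,x)|\le Cm\,e^{\alpha\rho(x)-\lambda t}\qquad\text{for }t\ge C,\ x\in X .$$
\end{proposition}

The second says that, beyond a point $p$, a front behaves as if it had started at $p$.

\begin{proposition}\label{forget}
Let $U$ be a front emanating from $\xi$ and satisfying \eqref{C0}. Let $\gamma$ be a geodesic with $\gamma(-\infty)=\xi$, let $p=\gamma(0)$, and let $\rho$ be the distance to $\gamma([0,\infty))$. There is $\tau$ with $|\tau|\le C$ such that
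$$|U(T(p)+t,x)-W_p(t+\tau,x)|\le Ce^{\alpha\rho(x)-\lambda t}\qquad\text{for }t\ge0,\ x\in X .$$
The constants $\alpha,\lambda,C>0$ depend only on $C_0,N,f,a$.
\end{proposition}

\begin{proof}[Proof of Theorems~$\ref{th1}$ and~$\ref{th2}$]
{\em Step 1: nearby sources.} Let $o,p,p'\in X$ with $d(p,p')\le1$ and $s:=d(o,p)$ large. By Lemma~\ref{fm}(ii), Proposition~\ref{lag} applies to $u=W_{p'}$, $S=\{p\}$ and the ray from $p$ through $o$. Evaluate its conclusion at $x=o$ and $t=T_{p'}(o)\ge cs-C$. By \eqref{inv}, $|T_{p'}(o)+\tau-T_p(o)|\le Ce^{-cs}$. Hence, for every $r>0$,
\begin{equation}\label{near}
\big|W_p(t+T_p(o),x)-W_{p'}(t+T_{p'}(o),x)\big|\le C_re^{-cs}\qquad\text{if }|t|+d(o,x)\le r .
\end{equation}
By \eqref{inv} and Lemma~\ref{times}(i), the functions $T_p-T_p(o)$ and $T_{p'}-T_{p'}(o)$ also differ by at most $C_re^{-cs}$ on $B(o,r)$.

\medskip
{\em Step 2: existence.} Let $v\in SX$, $o=\gamma_v(0)$, $\xi=\gamma_v(-\infty)$ and $p_s=\gamma_v(-s)$. By Step~1, the functions
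$$U^s(t,x):=W_{p_s}(t+T_{p_s}(o),x),\qquad T_{p_s}-T_{p_s}(o)$$
converge locally uniformly as $s\to\infty$, at the rate $e^{-cs}$. Call the limits $U_v$ and $T_v$. Then $U_v$ is an entire solution with $U_v(T_v(x),x)=1/2$ and $T_v(o)=0$. It is nondecreasing in $t$, and $\partial_tU_v\ge\delta$ where $\eta<U_v<1-\eta$. Consequently $\partial_tU_v>0$ by the strong maximum principle, \eqref{C0} holds with $C_0=1/\delta$, \eqref{inv} holds for $(U_v,T_v)$, and $|\nabla T_v|\le C$.

Property (a) of Definition~\ref{front} follows from Lemma~\ref{times}(iii). To check (b), fix a neighborhood of $\xi$ in $X\cup\partial X$. If $x$ lies outside it, then for large $s$ the segment $[x,p_s]$ passes within a fixed distance of $o$, because triangles are thin. By \eqref{mono} and Lemma~\ref{times}(i), $T_{p_s}(x)-T_{p_s}(o)$ is then bounded below independently of $x$. So $T_v$ is bounded below outside each neighborhood of $\xi$, which is (b).

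\medskip
{\em Step 3: uniqueness.} Let $U$ be any front emanating from $\xi$. By Lemma~\ref{chain}(ii), $T(p_s)\to-\infty$. Proposition~\ref{forget}, applied at $p_s$, gives numbers $\sigma_s$ such that
$$|U(t,x)-U^s(t+\sigma_s,x)|\le Ce^{\alpha d(o,x)-\lambda(t-T(p_s))}\longrightarrow0\qquad\text{as }s\to\infty,$$
for each $(t,x)$. Since $0<U(0,o)<1$, Lemma~\ref{times}(iii) shows that $\sigma_s$ stays bounded. Thus $U$ is a time translate of $U_v$.

\medskip
{\em Step 4: convergence.} Let $u$ be invading, with compactly supported datum. The function $W_o(K_0,\cdot)-\eta$ is less than $1-\eta$, and it is negative outside a compact set. Both $u$ and $W_o$ tend to $1$ locally uniformly. So Lemma~\ref{fm}(i) applies with $A_0$ large, and $u$ is $A$-trapped by $W_o$ for some $A$. In particular $T_u=T_o+O(1)$.

For $v\in S_oX$, Proposition~\ref{lag} compares $u$ with a translate $W_o(\cdot+\tau,\cdot)$ along $\gamma_v$. Proposition~\ref{forget} compares $U_v$ with a translate $W_o(\cdot+\tau',\cdot)$. All constants are independent of $v$. This gives \eqref{conv} with $\sigma(v)=\tau-\tau'$, the inequality being trivial for bounded $t$.

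\medskip
{\em Step 5: arrival times.} By uniqueness, $F$ is invariant under isometries and $U_{G^sv}$ is a time translate of $U_v$. Hence
$$F(G^sv)=T_v(\gamma_v(s+1))-T_v(\gamma_v(s)).$$
Since $|\nabla T_v|\le C$, the function $F$ is bounded, and
$$T_v(\gamma_v(n))=\sum_{j<n}F(G^jv),\qquad T_v(\gamma_v(r))=\int_0^rF(G^sv)\,ds+O(1).$$
Take $x=\gamma_v(r)$ and $t=T_u(x)\ge cr-C$ in \eqref{conv}. By \eqref{inv} for $U_v$, we get $T_u(x)+\sigma(v)=T_v(x)+O(e^{-\lambda'r})$. This proves \eqref{arr}.

\medskip
{\em Step 6: H\"older continuity.} Let $v,v'\in SX$ be at a small distance $\zeta$. The map $G^s$ is $e^{C|s|}$-Lipschitz. So for $s=c|\log\zeta|$, the points $p=\gamma_v(-s)$ and $p'=\gamma_{v'}(-s)$ satisfy $d(p,p')\le1$. By Step~2,
$$F(v)=T_p(\gamma_v(1))-T_p(\gamma_v(0))+O(e^{-cs}),$$
and likewise for $v'$ and $p'$. By \eqref{delta}, $|\nabla T_{p'}|\le C$ where $T_{p'}>1$. Step~1 now gives $|F(v)-F(v')|\le C(e^{-cs}+\zeta)\le C\zeta^{c}$.

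Finally let $v,v'\in S_oX$, $x=\gamma_v(n)$, $x'=\gamma_{v'}(n)$ and $t=T_u(x)$. Then $|u(t,x')-1/2|\le Ce^{Cn}\zeta$. As long as this is small and $n$ is large, \eqref{conv} and \eqref{inv} at $x$ and at $x'$ give
$$|\sigma(v)-\sigma(v')|\le|T_v(x)-T_{v'}(x')|+Ce^{Cn}\zeta+Ce^{-\lambda'n}\le Ce^{Cn}\zeta^c+Ce^{-\lambda'n}.$$
Taking for $n$ a small multiple of $|\log\zeta|$ shows that $\sigma$ is H\"older continuous.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th3}$]
Asymptotic rays stay at a bounded distance from each other. Since $T_u=T_o+O(1)$, Lemma~\ref{times}(i) shows that the existence and the value of the speed depend only on the endpoint of the ray. The Liouville measure is ergodic \cite{Ano}. By \eqref{arr} and Birkhoff's theorem, the speed is $c^*$ for almost every $v\in SX$; here $1/c^*>0$ by Lemma~\ref{times}(iii). The stable foliation is absolutely continuous \cite{Ano}, so the Lebesgue measures of the spheres $S_oX$, $o\in X$, induce equivalent measures on $\partial X$. The first assertion follows.

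Suppose that $F$ has the same mean value on all closed geodesics. By Liv\v sic's theorem \cite[Section~19.2]{KH}, a H\"older function with zero integral over every closed orbit of a transitive Anosov flow is the derivative along the flow of a continuous function. Hence $\int_0^rF(G^sv)\,ds=r/c^*+O(1)$, and (A) holds.

Otherwise two closed geodesics give mean values $F_1<F_2$. The forward endpoints of the lifts of each of them are dense in $\partial X$. Therefore the sets of $v\in S_oX$ where
$$\liminf_{r\to\infty}\frac1r\int_0^rF(G^sv)\,ds\le F_1,\qquad\text{respectively}\qquad\limsup_{r\to\infty}\frac1r\int_0^rF(G^sv)\,ds\ge F_2,$$
are dense. They are $G_\delta$ sets because $F$ is continuous. There is no speed on their intersection, so (B) holds.
\end{proof}

\subsection{Proof of Proposition \ref{lag}}\label{s32}

We write $W=W_S$ and $T=T_S$, and often omit the space variable. The function $\rho$ is $1$-Lipschitz. Let $x'\in[x,p]$, and let $y$ be the projection of $x$ on $\gamma$. As triangles are thin, $x'$ is within $C$ of $[p,y]$ or of $[x,y]$. Hence
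\begin{equation}\label{thin}
\rho(x')\le\max\big(\rho(x)-d(x,x'),0\big)+C .
\end{equation}

\subsubsection*{The drift towards the ray}

\begin{lemma}\label{drift}
For every $\epsilon>0$ there are $\ell,D,B\ge1$, with $e^{-\mu\ell}\le1/4$, such that for all $t\ge\ell+1$ and $x\in X$,
$$E(t,t-\ell)\big[(\rho-\rho(x))\,\partial_tW(t-\ell)\big](x)\le\big(-1+B\,\1_{\{\rho(x)\le D\}}\big)\,\partial_tW(t,x)+\epsilon .$$
\end{lemma}

\begin{proof}
Let $k$ be the kernel of $E$. By \eqref{heat}, we can fix $\Lambda_1\ge\Lambda_0$ such that, for all $h\ge1$,
\begin{equation}\label{jump}
\int_{d(y,y')>\Lambda_1h}k(s,y;s-h,y')\,e^{d(y,y')}\,dy'\le Ce^{-h}.
\end{equation}
We take $\ell=nh$, where the integer $n$ is chosen first and $h\ge1$ afterwards. Put $t_i=t-ih$, $x_0=x$ and $d_i=d(x_i,x_{i+1})$. Consider the measure
$$d\pi=\prod_{i=0}^{n-1}k(t_i,x_i;t_{i+1},x_{i+1})\ \partial_tW(t_n,x_n)\,dx_1\cdots dx_n$$
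on $X^n$. The quantity to be estimated is $\int(\rho(x_n)-\rho(x))\,d\pi$.

The function $\partial_tW$ solves the linearized equation. So $\pi$ has total mass $\partial_tW(t,x)$, and for $i\ge1$ the marginal of $x_i$ has density $k(t,x;t_i,x_i)\,\partial_tW(t_i,x_i)$. We have $E(t,t_i)1\le C$ by Lemma~\ref{fm}(iii). Lemma~\ref{times}(iii) and \eqref{jump} therefore give
\begin{equation}\label{bad}
\pi\big(|T(x_i)-t_i|>h/4\big)\le Ce^{-ch}\quad(0\le i\le n),\qquad\int_{d_i>\Lambda_1h}e^{d_i}\,d\pi\le Ce^{-h}\quad(0\le i<n).
\end{equation}

Call $(x_0,\dots,x_n)$ good if $|T(x_i)-t_i|\le h/4$ and $d_i\le\Lambda_1h$ for all $i$. Lemma~\ref{chain}(i) applies to a good sequence, so $x_n$ is within $M_0h$ of a point $x'\in[x,p]$. Also $T(x)-T(x_n)\ge nh/2$, whence $d(x,x_n)\ge cnh-1$ by Lemma~\ref{times}(i). By \eqref{thin},
$$\rho(x_n)\le\max\big(\rho(x)-cnh+1+M_0h,\,0\big)+C+M_0h .$$
We fix $n$ large, independently of $h$, and set $D=C+M_0h+1$. Then $\rho(x_n)\le\rho(x)-1$ for good sequences if $\rho(x)>D$.

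Let $B=n\Lambda_1h+1$. Since $\rho(x_n)-\rho(x)\le\sum_id_i$, every sequence satisfies
$$\rho(x_n)-\rho(x)\le-1+B\,\1_{\{\rho(x)\le D\}}+B\sum_i\1_{\{|T(x_i)-t_i|>h/4\}}+B\sum_ie^{d_i}\1_{\{d_i>\Lambda_1h\}} .$$
By \eqref{bad}, the two sums contribute at most $CnBe^{-ch}$ to the integral. This is less than $\epsilon$ for $h$ large.
\end{proof}

\subsubsection*{Barriers with a slowly varying time shift}

From now on the constants may depend on $A$. We set $V=e^{\alpha\rho}$, where $\alpha\le\min(1/2,\lambda_0)$ is fixed in the next proof. By \eqref{heat}, a one-sided bound $mV$ on the difference of two solutions persists during a bounded time, with $Cm$ in place of $m$. We also note that, for $t\ge2$ and all $\zeta\in\R$,
\begin{equation}\label{taylor}
|W(t+\zeta)-W(t)|\le C|\zeta|,\qquad|W(t+\zeta)-W(t)-\zeta\,\partial_tW(t)|\le C\zeta^2 .
\end{equation}

\begin{lemma}\label{stab}
There are $\alpha,\lambda_1,t_1>0$ and $C_1\ge1$ such that the following holds for $t_0\ge t_1$, $|s|\le2A$ and $0<m\le A/C_1$. If $u(t_0)\le W(t_0+s)+mV$, then
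$$u(t)\le W(t+s+C_1m)+C_1m\,e^{-\lambda_1(t-t_0)}V\qquad\text{for all }t\ge t_0 .$$
If $u(t_0)\ge W(t_0+s)-mV$, then $u(t)\ge W(t+s-C_1m)-C_1m\,e^{-\lambda_1(t-t_0)}V$ for all $t\ge t_0$.
\end{lemma}

\begin{proof}
Let $\beta=1/(2K_0)$, and take $\ell,D,B$ from Lemma~\ref{drift} with $\epsilon=\beta/4$. Put $q=1-\alpha/2\ge3/4$. We claim that, for $\alpha$ small and then $t_1$ large, and for all $t\ge t_1$, $|s|\le3A$ and $m>0$,
\begin{equation}\label{step}
\begin{split}
u(t)&\le W(t+s+mV)+\alpha\beta mV\quad\text{in }X\\
\Longrightarrow\quad u(t+\ell)&\le W(t+\ell+s+m+qmV)+\alpha\beta qmV\quad\text{in }X .
\end{split}
\end{equation}
Fix $x\in X$ and let $z=mV(x)$. If $z\ge8A$, then $s+qz\ge A$, and $\alpha\beta qz\ge Ae^{-\mu t}$ for $t_1$ large. The conclusion at $x$ then holds because $u$ is $A$-trapped.

Assume now $z<8A$, and take $t_1\ge11A+2$. Put $\widetilde W=W(\cdot+s+z)$. Let $w$ be the solution of \eqref{eq} with
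$$w(t)=\min\big(1,\ W(t+s+mV)+\alpha\beta mV\big).$$
Then $u\le w$ after time $t$. For $y\in X$ we have
$$|mV(y)-z|\le C\alpha z\,e^{d(x,y)},\qquad\big|mV(y)-z-\alpha z(\rho(y)-\rho(x))\big|\le C\alpha^2z\,e^{d(x,y)} .$$
Here and up to the end of the proof of \eqref{step}, $C$ does not depend on $\alpha$. By \eqref{taylor} and $z<8A$, at time $t$ we obtain $|w-\widetilde W|\le C\alpha z\,e^{d(x,\cdot)}$ and
$$w-\widetilde W\le\alpha z\big[(\rho-\rho(x))\,\partial_t\widetilde W+\beta\big]+C\alpha^2z\,e^{2d(x,\cdot)} .$$
By \eqref{heat}, the first bound persists on $[t,t+\ell]$. On this interval, $w-\widetilde W$ thus solves the equation linearized at $\widetilde W$, with a source term bounded by $C\alpha^2z\,e^{2d(x,\cdot)}$. We apply Duhamel's formula, Lemma~\ref{drift}, Lemma~\ref{fm}(iii) and \eqref{heat}. At the point $(t+\ell,x)$ they give
\begin{align*}
w-\widetilde W&\le\alpha z\Big[\big(-1+B\1_{\{\rho(x)\le D\}}\big)\partial_t\widetilde W+\frac\beta4+\beta\Big(K_0\,\partial_t\widetilde W+\frac14\Big)\Big]+C\alpha^2z\\
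&=\zeta\,\partial_t\widetilde W+\frac{\alpha\beta z}2+C\alpha^2z,\qquad\text{where }\ \zeta:=\alpha z\Big(-\frac12+B\1_{\{\rho(x)\le D\}}\Big).
\end{align*}
Using \eqref{taylor} once more,
$$u(t+\ell,x)\le W(t+\ell+s+z+\zeta,x)+\alpha z\,(\beta/2+C\alpha).$$
Choose $\alpha$ so that $C\alpha\le\beta/4$, $e^{\alpha D}\le2$ and $2\alpha B\le1$. Then the last term is at most $\alpha\beta qz$. Also $z\le2m$ if $\rho(x)\le D$, so that $z+\zeta\le qz+m$ in all cases. This proves \eqref{step}.

Suppose that $u(t_0)\le W(t_0+s)+mV$. The assumption of \eqref{step} then holds at $t_0$ with $m_0=m/(\alpha\beta)$ in place of $m$. We iterate. The constant part of the shift increases by at most $m_0/(1-q)$ in total. If $C_1\ge2/(\alpha^2\beta)$, this is at most $C_1m\le A$, so the condition $|s|\le3A$ is preserved. With \eqref{taylor}, we get for all integers $j\ge0$
$$u(t_0+j\ell)\le W(t_0+j\ell+s+C_1m)+Cq^jm_0V .$$
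The intermediate times are covered by \eqref{heat}. This proves the upper bound, after increasing $C_1$.

For the lower bound, replace $m$ by $-m$ and reverse the inequalities in \eqref{step}. Take $\widetilde W=W(\cdot+s-z)$ and $w(t)=\max(0,W(t+s-mV)-\alpha\beta mV)$. The same computation then bounds $\widetilde W-w$ from above.
\end{proof}

\subsubsection*{Contraction of the lag}

Let $\kappa>0$ be a small number, chosen below. An interval $[s_-,s_+]$ of length $\omega>0$ is called a {\em bracket at time} $t$ if
$$W(t+s_-)-\kappa\omega V\le u(t)\le W(t+s_+)+\kappa\omega V\qquad\text{in }X .$$
We claim that there are $\kappa,\vartheta\in(0,1)$, $L\ge1$ and $t_2\ge t_1$ with the following property. If $[s_-,s_+]\subset[-2A,2A]$ is a bracket at a time $t\ge t_2$, then one of the two intervals
\begin{equation}\label{new}
\Big[s_--\frac{\vartheta\omega}4,\ s_+-\frac{3\vartheta\omega}4\Big],\qquad\Big[s_-+\frac{3\vartheta\omega}4,\ s_++\frac{\vartheta\omega}4\Big]
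\end{equation}
is a bracket at time $t+L$.

By \eqref{Wb}, $W(t+s_-)$ exceeds $1/2$ at $p$ and tends to $0$ along $\gamma$. Pick $x_*\in\gamma$ with $W(t+s_-,x_*)=1/2$, so that $T(x_*)=t+s_-$. On a ball $B_*=B(x_*,c)$ we have $1/4\le W(t+s_-)\le3/4$. By \eqref{delta}, it follows that $W(t+s_+)-W(t+s_-)\ge c\,\omega$ on $B_*$. This difference is the sum, at time $t$, of
$$w=W(\cdot+s_+)-u\qquad\text{and}\qquad u-W(\cdot+s_-).$$
So the positive part of one of them has integral at least $c\,\omega$ over $B_*$. We treat the case of $w$. The other case is symmetric and leads to the second interval in \eqref{new}.

We have $w(t)\ge w(t)^+\1_{B_*}-\kappa\omega V$, and $w$ solves a linear equation with coefficient bounded by $\Lambda$. The lower bound on the heat kernel and \eqref{heat} give, for every $r>0$, a constant $c_r>0$ with
\begin{equation}\label{gain}
w(t+1)\ge c_r\,\omega\,\1_{B(x_*,r)}-C_2\kappa\omega V .
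\end{equation}
In the same way $u(t+1)\ge W(t+1+s_-)-C_2\kappa\omega V$.

Let $\epsilon_1=1/(8C_1)$. Suppose that $\partial_tW(t+1+s,x)>\epsilon_1V(x)$ for some $|s|\le2A$. By Lemma~\ref{times}(iii), we then have $\rho(x)\le C$ and $|T(x)-t|\le C$. The projection $y$ of $x$ on $\gamma$ thus satisfies $|T(y)-T(x_*)|\le C$. One of the points $y,x_*$ lies between $p$ and the other, so \eqref{mono} gives $d(y,x_*)\le C$ if $t_2$ is large. Hence $x\in B(x_*,r)$, for a radius $r$ that depends neither on $t$ nor on $\kappa$.

With this $r$, choose $\vartheta\in(0,1)$ so that $\vartheta\,\partial_tW\le c_r$ for all times larger than $1$. Then
$$W(t+1+s_+)-W(t+1+s_+-\vartheta\omega)\le c_r\,\omega\,\1_{B(x_*,r)}+\epsilon_1\vartheta\omega V .$$
Next choose $\kappa$ with $C_2\kappa\le\epsilon_1\vartheta$, and put $m'=2\epsilon_1\vartheta\omega=\vartheta\omega/(4C_1)\le A/C_1$. By \eqref{gain},
$$W(t+1+s_-)-m'V\le u(t+1)\le W(t+1+s_+-\vartheta\omega)+m'V .$$
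Apply Lemma~\ref{stab} to both inequalities. Each shift moves outwards by $C_1m'=\vartheta\omega/4$. The error at time $t+L$ is at most $\omega\,e^{-\lambda_1(L-1)}V$, which is less than $\kappa\omega V/2$ for $L$ large. The first interval in \eqref{new} has length $(1-\vartheta/2)\omega\ge\omega/2$, so it is a bracket. The claim is proved.

\subsubsection*{Conclusion}

Increase $t_2$ so that $e^{-\mu t_2}\le\kappa$. Since $u$ is $A$-trapped, $[-A,A]$ is a bracket at time $t_2$. By \eqref{heat} we also have $|u(t_2)-W(t_2)|\le CmV$, so $[-Cm/\kappa,Cm/\kappa]$ is a bracket too. Start from the shorter of these two. Its length $\omega_0$ is at most $\min(2A,Cm)$.

Iterating the claim gives brackets of length $\omega_j=(1-\vartheta/2)^j\omega_0$ at the times $t_2+jL$. Each endpoint moves outwards by at most $\sum_j\vartheta\omega_j/4=\omega_0/2\le A$, so all these brackets stay in $[-2A,2A]$. They shrink to a point $\tau$, which is within $2\omega_j$ of both endpoints of the $j$-th bracket. Therefore $|\tau|\le Cm$, and by \eqref{taylor} and \eqref{heat},
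$$|u(t)-W(t+\tau)|\le C\omega_jV\qquad\text{for }t_2+jL\le t\le t_2+(j+1)L .$$
This is Proposition~\ref{lag}.\hfill$\Box$

\subsection{Proof of Proposition \ref{forget}}\label{s33}

After a translation in time, $T(p)=0$. Let $S$ be the closure of the union of the segments $[p,x]$ with $T(x)\le0$. It is star-shaped about $p$. Each of these segments lies within $C$ of $[p,\xi)\cup[x,\xi)$, and $T\le C$ on these two rays by Lemma~\ref{chain}(ii). Together with Lemma~\ref{times}(i) and (ii), this gives
\begin{equation}\label{TS}
T\le C\big(1+d(\cdot,S)\big),\qquad d(\cdot,S)\le\Lambda_0(1+T^+).
\end{equation}
Lemma~\ref{chain}(ii) also gives $T(\gamma(s))\ge cs-C$ for $s\ge0$. Hence
\begin{equation}\label{leave}
d(\gamma(s),S)\ge cs-C .
\end{equation}

We check the assumptions of Lemma~\ref{fm}(i). Where $U(0,\cdot)>\eta$, we have $T\le C_0$, hence $d(\cdot,S)\le C$ by \eqref{TS}, hence $W_S(A_0,\cdot)\ge1-\eta$ for $A_0$ large by \eqref{Wb}. Where $W_S(K_0,\cdot)>\eta$, we have $d(\cdot,S)\le C$, hence $T\le C$, hence $U(A_0,\cdot)\ge1-\eta$ for $A_0$ large. So $U$ is $A$-trapped by $W_S$ with $A\le C$, and Proposition~\ref{lag} compares $U$ with a translate of $W_S$.

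It remains to compare $W_S$ with $W_p$. We remove $S$ one layer at a time. Let $S_j=S\cap\overline{B(p,j)}$ for integers $j\ge1$, and $S_0=\{p\}$. These sets are star-shaped about $p$, and consecutive ones are at Hausdorff distance at most $1$. By Lemma~\ref{fm}(ii), $W_{S_{j+1}}$ is $A_*$-trapped by $W_{S_j}$. Let $\alpha\le\lambda_0$ and $\lambda$ be the exponents of Proposition~\ref{lag} for $A_*$.

Let $y\in S\setminus S_j$, and let $\gamma(s)$ be its projection on $\gamma([0,\infty))$. Then $\rho(y)\ge j-s$, and $\rho(y)\ge cs-C$ by \eqref{leave}. Thus $\rho(y)\ge cj-C$, and
$$0\le W_{S_{j+1}}(0,x)-W_{S_j}(0,x)\le\sup_{y\in S\setminus S_j}W_y(0,x)\le C\sup_{y\in S\setminus S_j}e^{-\alpha d(x,y)}\le Ce^{-cj}e^{\alpha\rho(x)} .$$
Proposition~\ref{lag}, with $m=\min(1,Ce^{-cj})$, provides $\tau_j$ with $|\tau_j|\le Ce^{-cj}$ and
$$|W_{S_{j+1}}(t,\cdot)-W_{S_j}(t+\tau_j,\cdot)|\le Ce^{-cj}e^{\alpha\rho-\lambda t}\qquad\text{for }t\ge C .$$
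Both the shifts and the errors are summable, and $W_{S_j}\to W_S$ pointwise. Therefore
$$\Big|W_S(t,\cdot)-W_p\Big(t+\sum_j\tau_j,\cdot\Big)\Big|\le Ce^{\alpha\rho-\lambda t}\qquad\text{for }t\ge C .$$
Combine this with the comparison between $U$ and $W_S$, keeping the larger $\alpha$ and the smaller $\lambda$. For bounded $t$ the conclusion is trivial.\hfill$\Box$

\subsection{Proof of Theorem \ref{th4}}

We use the metric $g$ on the universal cover, so that the equation reads $\partial_tu=\e^2\Delta u+f(u)$. Let $r=d(o,\cdot)$. By comparison for the Riccati equation, $\Delta r-H(\nabla r)\to0$ uniformly as $r\to\infty$. Let $u$ be an invading solution with compactly supported datum.

Fix $\zeta>0$, and a smooth function $\widetilde H$ on $SM$ with $|\widetilde H-H|\le\zeta$. For $v\in S_oX$ put
$$\varphi_0(\gamma_v(r))=\int_0^r\widetilde H(G^sv)\,ds,\qquad k_0=\widetilde H(\nabla r)=\nabla r\cdot\nabla\varphi_0 .$$
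A normal Jacobi field with $J(0)=0$ satisfies $|J(s)|+|J'(s)|\le Ce^{-c(r-s)}|J(r)|$ for $0\le s\le r$ and $r\ge1$. Hence $\varphi_0$ and $k_0$ have bounded gradients on $\{r\ge1\}$. Mollify them at a fixed small scale. This gives smooth functions $\varphi$ and $k$, with bounded gradients and Laplacians, such that $k$ and $\varphi-\varphi_0$ are bounded and
$$|\Delta r-k|+|\nabla r\cdot\nabla\varphi-k|\le3\zeta$$
outside some ball $B_0$. For $\psi=r/\e+\varphi/c_0$, we then have outside $B_0$
$$\e^2|\nabla\psi|^2=1+\frac{2\e k}{c_0}+O(\zeta\e)+O_\zeta(\e^2),\qquad\e^2\Delta\psi=\e k+O(\zeta\e)+O_\zeta(\e^2).$$

An integration by parts shows that $\Phi'-2\Phi''/c_0$ is orthogonal to $e^{-c_0z}\Phi'$. By the Fredholm alternative, there is a solution $\Psi$ of
$$\Psi''-c_0\Psi'+f'(\Phi)\Psi=\Phi'-2\Phi''/c_0$$
such that $\Psi,\Psi',\Psi''$ vanish at $\pm\infty$. Choose $K_1$ with $K_1\Phi'-f'(\Phi)\ge\mu$ on $\R$. For $q=C_3\zeta\e$, define
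$$u^\pm=\Phi(z)+\e k\Psi(z)\pm q,\qquad z=(c_0\pm K_1q)t-\psi+z_\pm .$$
The terms proportional to $\e k$ cancel, and outside $B_0$ we get
$$\pm\big(\partial_tu^\pm-\e^2\Delta u^\pm-f(u^\pm)\big)\ge q\big(K_1\Phi'-f'(\Phi)\big)-C\zeta\e-C_\zeta\e^2\ge0,$$
if $C_3$ is large, independently of $\zeta$, and $\e$ is small.

For large $|z|$ we have $|\e k\Psi(z)|\le q/2$. So, for small $\e$, we have $u^+\ge0$ and $u^-\le1-q/2$ everywhere, $u^+\ge1$ where $z$ is large, and $u^-\le0$ where $-z$ is large. The comparison principle outside $B_0$ gives $u\le u^+$ if $z_+$ is large. It also gives $u(t_0+\cdot,\cdot)\ge u^-$ if $z_-=0$ and $t_0$ is large, because $u$ is invading. Hence, as $r\to\infty$,
$$\frac{\psi}{c_0+K_1q}-O(1)\le T_u\le\frac{\psi}{c_0-K_1q}+O(1).$$

Along a ray asymptotic to a lift of $\Gamma$, the speed exists by \eqref{arr}. Moreover $\varphi/r$ has a limit, which is within $\zeta$ of $\chi(\Gamma)$. The distance in $X_\e$ is $r/\e$, so the speed is
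$$\frac{c_0+O(\zeta\e)}{1+\e\chi(\Gamma)/c_0+O(\zeta\e)}=c_0-\e\chi(\Gamma)+O(\zeta\e+\e^2).$$
Since $\zeta$ is arbitrary, the first assertion follows.

The function $H$ is H\"older continuous, and the Liouville measure is the equilibrium state of $-H$ \cite{BR,KH}. If $\chi$ is the same for all closed geodesics, then $H$ is cohomologous to a constant by Liv\v sic's theorem, and the Liouville measure has maximal entropy. Otherwise two closed geodesics have different speeds for all small $\e$, which excludes (A). On a surface, the Liouville measure has maximal entropy only if the curvature is constant \cite{K}. In constant curvature $F$ is constant, and (A) holds.\hfill$\Box$

\section{Proofs of the auxiliary results}\label{s4}

\subsection{Proof of Proposition \ref{steep}}

No constant in this proof depends on $a$. We assume from the start that $(N-1)b\le c_0/8$.

\medskip\noindent
{\em Step 1: the bounds \eqref{Wb}.} For $p\in X$, Laplacian comparison gives $\Delta r_p\le N/r_0+(N-1)b\le c_0/4$. Also $1-|\nabla r_p|^2=r_0^2/r_p^2$. The function $\underline u=\Phi(R-r_p+c_0t/2)$ thus satisfies
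$$\partial_t\underline u-\Delta\underline u-f(\underline u)=\Big(\Delta r_p-\frac{c_0}2\Big)\Phi'+\frac{r_0^2}{r_p^2}\,\Phi''\le-\frac{c_0}4\,\Phi'+\frac{r_0^2}{r_p^2}\,\Phi'' .$$
The exponential behavior of $\Phi$ at $\pm\infty$ gives $|\Phi''|\le C\Phi'$, $\Phi(z)\le Ce^{\lambda_0z}$, and $\Phi''\le0$ on some interval $[z_0,\infty)$. Where the argument of $\Phi$ is less than $z_0$, we have $r_p\ge R-z_0$. So $\underline u$ is a subsolution for $t\ge0$ if $R$ is large. Taking the supremum over $p\in S$ gives the lower bound in \eqref{Wb}. The upper bound follows from $W_S(t)\le e^{\Lambda t}P_tW_S(0)$ and \eqref{heat}.

\medskip\noindent
{\em Step 2: bounded times.} Write $W=W_S$ and $w(t)=E(t,0)\Phi'(R-r_S)>0$. By Step~1,
$$W(h)-W(0)\ge\Phi(R-r_S+c_0h/2)-\Phi(R-r_S).$$
Divide by $h$, use the linear equation for $W(\cdot+h)-W$, and let $h\to0$. This gives $\partial_tW\ge c_0w/2>0$.

Since $\mathrm{Ric}\ge-K$, we have $|\nabla P_t\phi|\le e^{Kt}P_t|\nabla\phi|$ for bounded Lipschitz functions $\phi$ \cite{BGL}. Insert this in Duhamel's formula for $\partial_tW-\Delta W+\Lambda W=f(W)+\Lambda W$. Since $f'+\Lambda\ge0$, we get
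\begin{equation}\label{grad}
|\nabla W(t)|\le e^{K(t-s)}E(t,s)|\nabla W(s)|\qquad(t\ge s\ge0).
\end{equation}
In particular $|\nabla W|\le e^{Kt}w$. Fix $c_1\in(0,c_0/8)$ with $c_1^2<4f'(\theta)$, and set
$$Q=\partial_tW-c_1|\nabla W|,\qquad Z=\{(t,x):t>0,\ \eta\le W(t,x)\le1-\eta\}.$$
If $e^{KL}\le2$, then $Q\ge c_0w/4>0$ for $t\le L$. On $Z\cap\{t\le L\}$, the distance to $S$ is at most $C_L$ by \eqref{Wb}. By \eqref{heat}, at least half of the mass of the heat kernel stays within distance $C_L$ up to time $L$. So $w$ is bounded below there, and for some $\delta(L)>0$,
\begin{equation}\label{short}
Q\ge\delta(L)\quad\text{on }Z\cap\{t\le L\},\qquad\text{provided }e^{KL}\le2 .
\end{equation}

\medskip\noindent
{\em Step 3: the first contact time.} We show that $Q\ge\delta$ on $Z$ if $b_0$ and $\delta$ are small. This implies \eqref{delta}. Suppose it is false. For each $n\ge3$ choose $0<\delta_n<\min(1/n,\delta(n))$. There are then a manifold $X_n$ with $K_n\le\delta_n/n$, and a reference solution $W_n$ on it, such that $Q_n<\delta_n$ somewhere in $Z_n$. Let $t_n$ be the infimum of the times at which this happens. By \eqref{short}, $t_n\ge n$. By uniform continuity in time, there is $x_n$ with
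$$Q_n(t_n,x_n)\le2\delta_n,\qquad\eta/2\le W_n(t_n,x_n)\le1-\eta/2 .$$

By Bochner's formula and Kato's inequality,
$$\partial_tQ_n-\Delta Q_n-f'(W_n)Q_n\ge-c_1K_n|\nabla W_n|\ge-CK_n$$
in the weak sense for $t\ge1$. We have $Q_n\ge0$ at $t=1$. For $t<t_n$ we have $Q_n\ge\delta_n$ in $Z_n$, and $f'(W_n)\le-2\mu$ outside $Z_n$. The maximum principle gives $Q_n\ge-C_4K_n$ in $[1,t_n]\times X_n$.

Fix $\tau>0$. By \eqref{grad}, $Q_n(t_n)\ge E_n(t_n,t_n-\tau)Q_n(t_n-\tau)-C_\tau K_n$. Since $K_n=o(\delta_n)$, we deduce that
\begin{equation}\label{small}
E_n(t_n,t_n-\tau)\big[Q_n(t_n-\tau)+C_4K_n\big](x_n)\le3\delta_n\qquad\text{for large }n .
\end{equation}
The function in brackets is nonnegative.

\medskip\noindent
{\em Step 4: the Euclidean limit.} The curvature of $X_n$ tends to $0$ and its injectivity radius is infinite. So $(X_n,x_n)$ converges to $(\R^N,0)$ in harmonic coordinates. Along a subsequence, $W_n(t_n+\cdot,\cdot)$ converges in $C^1_{loc}$ to an entire solution $W_\infty$ in $\R^N$. By \eqref{small} and the lower bound on the heat kernel,
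$$\partial_tW_\infty=c_1|\nabla W_\infty|\qquad\text{for }t<0 .$$
Suppose that $\nabla W_\infty(t_0,x_0)\ne0$ for some $t_0<0$, and let $\nu$ be its direction. For $t<0$, the function $\partial_tW_\infty-c_1\partial_\nu W_\infty$ is a nonnegative solution of the linearized equation, and it vanishes at $(t_0,x_0)$. It therefore vanishes for $t\le t_0$. For these times $\nabla W_\infty=|\nabla W_\infty|\nu$, so that $W_\infty=\phi(x\cdot\nu+c_1t)$, where $\phi$ is nondecreasing, nonconstant, and solves
$$\phi''-c_1\phi'+f(\phi)=0 .$$
The limits of $\phi$ are two distinct zeros of $f$. They are not $0$ and $1$, because $c_1\ne c_0$. They are not $0$ and $\theta$, because $c_1\int\phi'^2$ would equal $\int_0^\theta f<0$. They are not $\theta$ and $1$, because $c_1^2<4f'(\theta)$ would make $\phi-\theta$ oscillate near $-\infty$. Hence $W_\infty$ is constant for $t<0$. The constant is a zero of $f$ in $[\eta/2,1-\eta/2]$, so it is $\theta$.

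Now choose $\tau$ with $e^{f'(\theta)\tau}\ge8$. Choose a continuous, compactly supported $\phi_0:\R^N\to[0,1]$ whose Euclidean heat evolution is at least $1/2$ at $(\tau,0)$, and view it as a function on $X_n$. For large $n$, its support at time $t_n-\tau$ lies in $Z_n$, where $Q_n\ge\delta_n$. So \eqref{small} gives $E_n(t_n,t_n-\tau)\phi_0(x_n)\le3$. But $f'(W_n)\to f'(\theta)$ locally uniformly, so this quantity has a limit at least $e^{f'(\theta)\tau}/2\ge4$. This contradiction ends the proof.\hfill$\Box$

\subsection{Proofs of Lemmas \ref{fm}, \ref{times} and \ref{chain}}

\begin{proof}[Proof of Lemma~$\ref{fm}$]
If $|y-W_S(t,x)|\le\eta$ and $t>0$, then
\begin{equation}\label{fmi}
K_0\mu\,\partial_tW_S(t,x)-\mu-f'(y)\ge0 .
\end{equation}
Indeed, either \eqref{delta} applies, or $f'(y)\le-2\mu$. It follows that
$$W_S\big(t+A_0+K_0\eta(1-e^{-\mu t})\big)+\eta e^{-\mu t}\qquad\text{and}\qquad W_S\big(t+K_0-K_0\eta(1-e^{-\mu t})\big)-\eta e^{-\mu t}$$
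are a supersolution and a subsolution. The first lies above $u(t)$ and the second lies below $u(A_0+t)$. This gives (i), the lower bound being trivial for $t\le A_0$ if $A\ge e^{\mu A_0}$. The subsolution also shows that invading solutions with compactly supported data exist.

In (ii) we have $|r_S-r_{S'}|\le1$. By \eqref{Wb} and comparison, $W_{S'}(t)\le W_S(t+2/c_0)$ for $t\ge0$, and the same holds with $S$ and $S'$ exchanged. This gives (ii).

By \eqref{fmi}, the function $e^{-\mu(t-s)}+K_0(1-e^{-\mu(t-s)})\,\partial_tW_S$ is a supersolution of the linearized equation. It equals $1$ at $t=s$, which gives (iii).
\end{proof}

\begin{proof}[Proof of Lemma~$\ref{times}$]
(i) At time $T(x)+C_0+1$ we have $u\ge1-\eta$ at $x$. By the gradient bound, $u>\eta$ on a ball $B(x,c)$. So $T\le T(x)+2C_0+1$ on this ball. Repeat this along a geodesic.

(ii) Let $s=T(x)-h-C_0$, and suppose that $u(s,\cdot)\le\eta$ on $B(x,\Lambda_0h)$. Since $f(\eta)<0$, we have $(u(t)-\eta)^+\le e^{\Lambda(t-s)}P_{t-s}(u(s)-\eta)^+$. By \eqref{heat},
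$$u(T(x)+C_0,x)\le\eta+Ce^{C(h+2C_0)-\Lambda_0h} .$$
For $\Lambda_0$ large this contradicts \eqref{C0}. So $u(s,y)>\eta$ for some $y$ in the ball, and $T(y)\le s+C_0=T(x)-h$.

(iii) The bounds on $T_S$ follow from \eqref{Wb}. For the other bounds we may assume that $h:=|t-T_S(x)|$ is large. For a small fixed $k>0$, the function
$$\phi=\exp\Big(k\big(\sqrt{1+d(x,\cdot)^2}-ch\big)\Big)$$
satisfies $\Delta\phi\le2\mu\phi$, and $\phi\ge1$ on $\partial B(x,ch)$.

If $t>T_S(x)$, then by (i), with $c$ small, $W_S\ge1-\eta$ in $[t-h/2,\infty)\times B(x,ch)$. There $1-W_S$ is a subsolution of $\partial_t-\Delta+2\mu$. So it is at most $e^{-2\mu(s-t+h/2)}+\phi$ at time $s$.

If $t<T_S(x)$, then $T_S\ge t+h/2$ on $B(x,ch)$. Hence $W_S\le\eta$ in $[0,t+1]\times B(x,ch)$, and $W_S(0,\cdot)\le Ce^{-ch}$ on this ball. In the same way $W_S\le Ce^{-ch}+\phi$ there.

Thus $1-W_S$, respectively $W_S$, is at most $Ce^{-ch}$ in $[t-1,t]\times B(x,1)$. Parabolic estimates give the same bound for $\partial_tW_S(t,x)$.
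\end{proof}

\begin{proof}[Proof of Lemma~$\ref{chain}$]
We use the Morse lemma \cite[Theorem~III.H.1.7]{BrH}. In a Gromov hyperbolic geodesic space, a sequence with $|i-j|/C-C\le d(z_i,z_j)\le C|i-j|$ is at bounded Hausdorff distance from the geodesic joining its endpoints. The bound depends only on $C$ and on the hyperbolicity constant. For $h\ge1$, the space $(X,d/h)$ is hyperbolic with a constant that depends only on $a$.

(i) By Lemma~\ref{times}(ii), we can extend the given sequence, keeping both inequalities, up to a point $x_m$ with $T_S(x_m)<h+C_0$. Then $d(x_m,y_0)\le Ch$ for some $y_0\in S$. Continue with points $y_0,y_1,\dots$ spaced by $h$ along $[y_0,p]\subset S$, and end at $p$ with a possibly shorter step. By Lemma~\ref{times}(i) and (iii),
$$d(x_i,x_j)\ge c|i-j|h-1,\qquad d(x_i,y_j)\ge d(x_i,S)\ge c(m-i)h .$$
The triangle inequality gives $d(x_i,y_j)\ge(j-1)h-C(m-i+1)h$. The last two bounds imply $d(x_i,y_j)\ge c(m-i+j)h-Ch$. So the whole sequence is a quasi-geodesic for $d/h$, with constants independent of $h$. It is therefore at Hausdorff distance at most $M_0h$ from $[x_0,p]$.

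To get \eqref{mono}, carry out this construction from $x_0=x$ with $h=1$. A point $y\in[x,p]$ is within $M_0$ either of a point of $S$, where $T_S=0$, or of some $x_i$. In the second case $i\ge(d(x,y)-M_0)/\Lambda_0$ and $T_S(x_i)\le T_S(x)-i$. Lemma~\ref{times}(i) concludes.

(ii) Lemma~\ref{times}(ii) with $h=1$ gives an infinite sequence starting at $x$ along which $T$ drops by at least $1$ at each step. It is a quasi-geodesic by Lemma~\ref{times}(i), and it converges to $\xi$ by Definition~\ref{front}(b). So it is at bounded Hausdorff distance from $[x,\xi)$, and we conclude as for \eqref{mono}.
\end{proof}

\end{document}
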